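\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\PM}{\textsc{PM}}
\newcommand{\NP}{\mathsf{NP}}

\title{A dichotomy for popular matchings with weighted voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a bipartite graph whose vertices rank their neighbors strictly and carry voting weights. A matching is \emph{popular} if no other matching defeats it in a weighted majority vote. For weight $c$ on one side and weight~$1$ on the other, Heeger and Cseh showed that the existence of a popular matching can be decided in linear time if $c>3$ and is $\NP$-complete to decide if $1<c\le2$. They asked about $2<c\le 3$ and about individual weights on the heavier side.

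We answer both questions by classifying the problem as polynomial-time solvable or $\NP$-complete for every pair of finite sets of weights permitted on the two sides. In particular, it is $\NP$-complete for all $1<c<3$ and solvable in linear time for all $c\ge3$. Against unit weights, it is polynomial-time solvable when the other side has arbitrary odd integer weights of at least~$3$, but $\NP$-complete for the two weights $c$ and $c+1$, however large $c$ is.
\end{abstract}

\section{Introduction}

A natural test for a collective decision is whether a majority would vote to replace it. Matchings that pass this test against every alternative are called popular. The notion goes back to G\"ardenfors~\cite{Gar}, and it has mostly been studied in two models. In the \emph{marriage} model every vertex of a bipartite graph has one vote, and a popular matching always exists. In the \emph{house allocation} model only one side votes, and existence can be decided efficiently~\cite{AIKM}.

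Between these models lie markets in which both sides vote, but with unequal influence. Heeger and Cseh~\cite{HC} studied them by giving every vertex a weight. Their main theorem is a linear-time algorithm for weight $c>3$ on one side and weight~$1$ on the other. They also proved $\NP$-completeness for $1<c\le2$, and for instances with weights $1$, $2$, and $4$. They closed with two questions. What happens for $2<c\le3$? Does the problem stay tractable if the heavier side has individual weights, all above some constant?

Both are instances of a more general question: \emph{which weights make the problem tractable?} This paper answers it completely. The answer depends on the arithmetic of the weights as well as on their size.

\subsection{Related work}

For house allocation with weighted voters, Mestre~\cite{Mes} gave a polynomial-time algorithm for arbitrary positive weights. Iwamasa et al.~\cite{IKMT} recently extended this result to matroid constraints. With votes on both sides, Ruangwises and Itoh~\cite{RI} showed how to test a given matching for popularity under weights. Kavitha~\cite{Kav20} studied matchings that are popular in the marriage and house allocation models at once, and Connor et al.~\cite{Con} studied small popular sets of matchings under weights. To our knowledge, the results of~\cite{HC} are the best available for the existence problem with two-sided weights.

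Several of our tools have precedents. Dual certificates of popularity originate with Kavitha, Mestre, and Nasre~\cite{KMN}, and we use the weighted version from~\cite{HC}. Restricting certificates to special values and discarding candidates in a monotone order are both ideas used in~\cite{HC}. Monotone searches also underlie deferred acceptance~\cite{GS} and the popular assignment algorithm of Kavitha et al.~\cite{KKMSS}. Our switch is the variable gadget of~\cite{HC}, and our anchor is modeled on their 6-path gadget.

\subsection{Structure of the paper and our contribution}

For nonempty sets $W_A,W_B\subseteq\mathbb Q_{\ge0}$, let $\PM(W_A,W_B)$ be the problem of deciding whether a popular matching exists when the weights on side $A$ come from $W_A$ and those on side $B$ come from $W_B$. The boundary of tractability is described by the following notion.

\begin{definition}\label{def:tame}
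For a set $W$ of rationals larger than $1$, let $P(W)$ be the smallest set that contains $-1$ and has the following property. If $p\in P(W)$, $w\in W$, and $p\le w$, then $P(W)$ contains each of
\[
p+w+1,\qquad p+w-1,\qquad p-w+1
\]
that is at least $-1$. The set $W$ is \emph{tame} if $P(W)\cap(-1,0]=\emptyset$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $W_A,W_B\subseteq\mathbb Q_{\ge0}$ be finite and nonempty. Then $\PM(W_A,W_B)$ is solvable in polynomial time if one of the following holds, possibly after swapping the sides and scaling all weights by a positive factor:
\begin{enumerate}
\item[(a)] $W_B=\{0\}$;
\item[(b)] $W_A=W_B=\{1\}$;
\item[(c)] $W_B=\{1\}$ and $W_A$ is tame.
\end{enumerate}
In all other cases it is $\NP$-complete.
\end{theorem}

Cases (a) and (b) are known~\cite{Mes,Gar}. Case (c) follows from the next theorem, where $n$ and $m$ are the numbers of vertices and edges.

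\begin{theorem}\label{thm:alg}
Suppose that all vertices in $B$ have weight $1$ and the weights in $A$ form a tame set $W$. Then we can find a maximum-cardinality popular matching, or decide that none exists, in polynomial time, even if the weights are part of the input and written in binary. For fixed finite $W$, the running time is $O(n+m)$.
\end{theorem}

The set $\{c\}$ is tame exactly when $c\ge3$. Hence Theorem~\ref{thm:alg} contains the main theorem of~\cite{HC}, and we obtain the following answers to the two questions.

\begin{corollary}\label{cor}
Let $c\ge0$ be rational.
\begin{enumerate}
\item $\PM(\{c\},\{1\})$ is solvable in polynomial time if $c\le\frac13$, $c=1$, or $c\ge3$, and is $\NP$-complete otherwise.
\item $\PM(\{c,c+1\},\{1\})$ is $\NP$-complete for every $c>1$.
\item $\PM(\{3,5,7,\dots\},\{1\})$ is solvable in polynomial time.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prel} recalls witnesses of popularity, and Section~\ref{sec:tame} gives examples of tame sets. Section~\ref{sec:hard} contains the reductions and Section~\ref{sec:alg} the algorithm. We assemble Theorem~\ref{thm:main} in Section~\ref{sec:proof} and list open questions in Section~\ref{sec:open}. The appendix runs the algorithm on an example.

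\section{Preliminaries}\label{sec:prel}

\subsection{Notation and popularity}

An instance is a bipartite graph $G=(A\cup B,E)$ with weights $w\colon V\to\mathbb Q_{\ge0}$, where $V=A\cup B$, and a strict order $\succ_v$ on the neighbors of each vertex $v$. We call the vertices in $A$ \emph{agents} and those in $B$ \emph{posts}; both vote. In an edge $ab$, the agent is written first. The partner of $v$ in a matching $M$ is $M(v)$. If $v$ is unmatched, then $M(v)=\bot$, which $v$ ranks last.

Let $\vote_v(v',v'')$ be $w(v)$ if $v'\succ_v v''$, be $-w(v)$ if $v''\succ_v v'$, and be $0$ if $v'=v''$. A matching $M$ is \emph{popular} if $\sum_{v}\vote_v(M'(v),M(v))\le0$ for all matchings $M'$. For an edge $ab\notin M$, put
\[
\vote^M(ab)=\vote_a(b,M(a))+\vote_b(a,M(b)).
\]
The \emph{type} of $ab$ is a pair of signs. The first is $+$ if $b\succ_aM(a)$, in which case $a$ \emph{envies} $b$. The second is $+$ if $a\succ_bM(b)$.

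\subsection{Witnesses of popularity}

Heeger and Cseh~\cite[Section 3]{HC} proved that $M$ is popular if and only if there is a vector $\hat y\in\mathbb Q^V$ with sum $0$ such that $\hat y_a+\hat y_b\ge\vote^M(ab)$ for all edges (the right side being $0$ on $M$), $\hat y_v\ge0$ for unmatched $v$, and $\hat y_v\ge-w(v)$ for all $v$. As the sum is $0$, the inequalities for matching edges and for unmatched vertices are equalities. Changing the sign on $A$ gives the form we use.

\begin{theorem}[Heeger and Cseh~\cite{HC}]\label{thm:witness}
A matching $M$ is popular if and only if there is a function $y\colon V\to\mathbb Q$ such that
\begin{enumerate}
\item[(W1)] $y(a)=y(b)$ for $ab\in M$, and $y(v)=0$ for unmatched $v$;
\item[(W2)] $y(a)\le w(a)$ for $a\in A$, and $y(b)\ge-w(b)$ for $b\in B$;
\item[(W3)] $y(b)\ge y(a)+\vote^M(ab)$ for $ab\in E\setminus M$.
\end{enumerate}
\end{theorem}

We call $y$ a \emph{witness} and its values \emph{prices}. An edge is \emph{tight} if (W3) holds for it with equality. Note that (W2) implies (W3) for all edges of type $(-,-)$, and that the price of a matched post is at most the weight of its partner. The conditions form a linear program, so our problem is in $\NP$.

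\section{Tame weight sets}\label{sec:tame}

Suppose that posts have weight $1$. A matched pair has price at least $-1$, and (W3) passes lower bounds on prices along edges. The three operations of Definition~\ref{def:tame} are the effects of edges of type $(+,+)$, $(+,-)$, and $(-,+)$. So tameness says that no bound obtained from $-1$ in this way excludes the price $-1$ while allowing the price $0$.

Subsets of tame sets are tame. If $W$ is finite, then $P(W)$ is bounded and its elements have a common denominator, so it is finite. If $W\ne\emptyset$, then $1\in P(W)$, by the steps $-1\to w\to1$.

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item[(i)] A set is not tame if it contains some $c\in(1,3)$, or two weights $c$ and $c+1$.
\item[(ii)] Every set of odd integers that are at least $3$ is tame.
\item[(iii)] A set $W\subseteq[3,\infty)$ is tame if $w'\ge2w+3$ for all $w<w'$ in $W$. In particular, $\{c\}$ is tame for $c\ge3$.
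\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $c\in(1,3)$, start at $1$ and subtract $c-1\in(0,2)$ repeatedly. The first nonpositive value exceeds $-1$. For $c$ and $c+1$, use the steps $-1\to c\to0$.

(ii) All elements of $P(W)$ are odd integers.

(iii) Suppose that generating $P(W)$ step by step produces a value in $(-1,1)$, and consider the first one. A step that adds a weight $w'$ ends in $[w'-2,2w'+1]$, and a step that subtracts a weight ends in $[-1,1]$. So our value is $p-w+1$ with $p\in(w-2,w)$, and $p>1$ arose by adding some weight $w'$. The gaps in $W$ force $w'=w$. Then $p=p'+w-1$ for an earlier value $p'\in(-1,1)$, a contradiction.
\end{proof}

\section{$\NP$-hardness}\label{sec:hard}

We give two reductions from \textsc{3-SAT}. In both, the occurrences of literals are numbered consecutively, clause by clause. An occurrence $i$ is \emph{first} or \emph{last} according to its position in its clause.

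Both reductions use two kinds of 4-cycles. A \emph{switch} has agents $a,a'$ of weight $\alpha$, both with $b\succ b'$, and posts $b,b'$ of weight $\beta$, both with $a\succ a'$. It is \emph{straight} if $ab,a'b'\in M$ and \emph{crossed} if $ab',a'b\in M$. A \emph{rotation} has four vertices of weight $1$ with preferences
\[
r:s\succ s',\qquad r':s'\succ s,\qquad s:r'\succ r,\qquad s':r\succ r'.
\]
It is \emph{low} if $rs,r's'\in M$ and \emph{high} if $rs',r's\in M$. Writing out (W3) for the two unused edges gives the following.

\begin{observation}\label{obs:cycles}
Given (W1) and (W2), condition (W3) on the edges of the 4-cycle is equivalent to
\begin{itemize}
\item $y(b)=y(b')+\alpha-\beta$ for a straight switch;
\item $y(b)=\alpha$ and $y(b')=-\beta$ for a crossed switch;
\item $y(s)=y(s')$ for a low or high rotation.
\end{itemize}
\end{observation}

\subsection{Instances with a heavier side}

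\begin{theorem}\label{thm:hard1}
Let $1\in W_B$. Then $\PM(W_A,W_B)$ is $\NP$-complete in each of the following cases:
\begin{enumerate}
\item[(i)] $W_A\cap(1,\infty)$ is not tame;
\item[(ii)] $W_A$ contains some $c\ge3$ and $W_B$ contains some $\beta<1$;
\item[(iii)] $W_A$ contains some $c\ge3$ and some $\alpha<1$;
\item[(iv)] $W_A$ contains some $c\ge3$ and $1$.
\end{enumerate}
\end{theorem}

We first sketch the idea. Every occurrence gets a switch, and crossing it selects the occurrence. Prices force a selection in every clause. A conflict gadget prevents two complementary occurrences from both being selected, and it is the only part that depends on the case.

\begin{proof}
Unless stated otherwise, agents have weight $c$ and posts have weight $1$. In case (i), the weight $c>1$ is chosen below.

\medskip\noindent\textbf{Construction.}
Occurrence $i$ has a switch $S_i$ with the following lists. The symbol $\bullet$ marks a slot for neighbors in conflict gadgets, in arbitrary order. An entry followed by a bracket is present only under the stated condition.
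\begin{align*}
a_i&: b_i\succ\bullet\succ b_i'\succ f_1\,[i\text{ last}],\\
a_i'&: b_i\succ b_{i+1}\,[i\text{ not last}]\succ b_i'\succ\bullet,\\
b_i&: a_0\,[i\text{ first}]\succ a_i\succ a_i'\succ a_{i-1}'\,[i\text{ not first}],\\
b_i'&: \bullet\succ a_i\succ a_i'\succ\bullet.
\end{align*}
The \emph{source} consists of an agent $a_0$ and a post $b_0$ adjacent only to $a_0$. Agent $a_0$ prefers all $b_i$ with $i$ first to $b_0$. The \emph{sink} has the lists
\[
\begin{array}{llll}
g_1:f_3\succ f_2\succ f_1,& g_2:f_2\succ f_0,& g_3:f_3,\\
f_1:\text{(all other neighbors)}\succ g_1,& f_2:g_2\succ g_1,& f_3:g_3\succ g_1,& f_0:g_2.
\end{array}
\]
For every pair $i<j$ of complementary occurrences we add a conflict gadget.

\emph{Conflict gadget in cases (i) and (ii).}
We fix numbers $p_0=-1,p_1,\dots,p_k$ with $p_k\in(-1,0]$ and
\[
p_{l+1}=p_l+\sigma_lw_l+\tau_l\beta_{l+1},\qquad p_l\le w_l\qquad(0\le l<k),
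\]
where $\sigma_l,\tau_l\in\{\pm1\}$, $\sigma_0=1$, $w_0=c$, and $\beta_k=1$. They are chosen as follows.
\begin{itemize}
\item In case (i), all $\beta_l$ equal $1$. If $W_A$ has an element in $(1,2]$, call it $c$, and take $k=1$ and $\tau_0=-1$, so $p_1=c-2$. Otherwise take a shortest derivation of an element of $(-1,0]$ in $P(W_A\cap(1,\infty))$, and put $c=w_0>2$. Its first step adds a weight, and $p_l>0$ for $0<l<k$ by minimality.
\item In case (ii), take $k=2$, $w_1=c$, $\beta_1=\beta$, $(\sigma_0,\tau_0)=(1,-1)$, and $(\sigma_1,\tau_1)=(-1,1)$. Then $p_1=c-1-\beta$ and $p_2=-\beta$.
\end{itemize}
For $0<l<k$, add an edge $r_ls_l$ between a new agent of weight $w_l$ and a new post of weight $\beta_l$. Put $r_0=a_i$ and $s_k=b_j'$, and add the edges $r_ls_{l+1}$ for $0\le l<k$. Agent $a_i$ puts $s_1$ in its slot. For $l>0$, agent $r_l$ prefers $s_{l+1}$ to $s_l$ exactly if $\sigma_l=1$. Post $s_{l+1}$ ranks $r_l$ above $r_{l+1}$ if $\tau_l=1$ and below it otherwise. For $b_j'$, this means using the upper or the lower slot.

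\emph{Conflict gadget in case (iii).}
Add a switch with agents $r,r'$ of weight $\alpha$ and posts $s,s'$. Both agents have $s\succ s'$. The posts have the lists $s:r\succ a_i'\succ r'$ and $s':r\succ a_j'\succ r'$.

\emph{Conflict gadget in case (iv).}
Add a rotation and an agent $r''$, all of weight $1$, with the lists
\[
r:s\succ b_j'\succ s',\quad r':s'\succ s\succ f_1,\quad r'':s,\quad
s:r'\succ a_i'\succ r\succ r'',\quad s':r\succ r'.
\]
Post $b_j'$ puts $r$ in its lower slot.

\emph{Anchors.}
Finally, every agent $e_0$ introduced so far with weight $\omega>1$ gets a private anchor. Let $J$ be the least integer with $J(\omega-1)>\omega$. Add agents $e_1,\dots,e_J$ of weight $\omega$ and posts $d_1,\dots,d_J$ with the lists
\[
e_l:d_{l+1}\succ d_l\ \ (0<l<J),\qquad e_J:d_J,\qquad d_l:e_l\succ e_{l-1}.
\]
Agent $e_0$ appends $d_1$ to its list. All gadgets have constant size, so the construction takes polynomial time.

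\medskip\noindent\textbf{Popular matching implies satisfying assignment.}
Let $M$ be popular with witness $y$.

\begin{claim}\label{cl:anchor}
Every anchored agent is matched to a post outside its anchor.
\end{claim}

We show $e_ld_l\in M$ by downward induction on $l\ge1$. If it fails at $l$, then $e_l$ is unmatched, so $y(d_l)\ge\omega+1$, which is impossible. If now $e_0$ were unmatched, the edges $e_{l-1}d_l$ of type $(+,-)$ would give $y(d_J)\ge J(\omega-1)>\omega$. This proves the claim.

\begin{claim}\label{cl:inside}
We have $y(f_1)\le0$ and $a_0b_0\in M$, and each $S_i$ is straight or crossed. In cases (i) and (ii), all edges $r_ls_l$ are in $M$. In case (iv), each rotation is low or high, and $r''$ is unmatched.
\end{claim}

By Claim~\ref{cl:anchor}, $g_3f_3\in M$. If $g_2f_0\in M$, then $g_2f_2$ has type $(+,+)$, so $y(f_2)\ge c$ and $f_2$ is matched to $g_1$. Then $y(f_3)\ge2c-1>c$, which is impossible. Hence $g_2f_2,g_1f_1\in M$, and $0=y(f_0)\ge y(f_2)-c+1\ge y(f_1)$.

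In case (iii), suppose that $a_i's\in M$. The edge $rs$ gives $y(s)\ge y(r)-\alpha+1>-1$. As $a_i'$ envies $b_i'$, we get $y(b_i')>c-2>0$. So $b_i'$ is matched to its only other neighbor $a_i$, who envies $b_i$. Then $y(b_i)>2c-3\ge c$, which is impossible. Likewise $a_j's'\notin M$, so we may ignore these gadgets in the rest of the claim.

Ignore the anchors too, and arrange the other vertices in blocks. The source comes first, then the switches $S_i$ in order, and then the sink. The conflict gadget for $i<j$ goes directly after $S_i$. In cases (i) and (ii) it is split into the blocks $\{r_l,s_l\}$, in order. Every edge between blocks joins an agent to a post of a later block.

We go through the blocks backwards and show that the posts of each block are matched within it. The only exception is $f_0$, which has no neighbor outside the sink. By induction, the agents of the current block cannot use later posts. If they are anchored, then they are all matched, so they take all posts of the block. In the gadget of case (iv), an unmatched $r$ would give $y(s')\ge2$, and an unmatched $r'$ would give $y(f_1)\ge2$. Both are impossible, so $r$ and $r'$ take $s$ and $s'$. This proves the claim.

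\begin{claim}\label{cl:clause}
Every clause has a crossed switch.
\end{claim}

For the first occurrence $i$ of a clause, $a_0b_i$ gives $y(b_i)\ge c$. If $S_i$ is straight and $y(b_i)=c$, then $y(a_i')=1$. If $i$ is not last, then $a_i'b_{i+1}$ gives $y(b_{i+1})\ge c$. If $i$ is last, then $a_if_1$ gives $y(f_1)\ge1$. So three straight switches contradict Claim~\ref{cl:inside}.

\begin{claim}\label{cl:conflict}
If $i<j$ are complementary, then $S_i$ and $S_j$ are not both crossed.
\end{claim}

Suppose that they are. Then $y(a_i)=y(b_j')=-1$ and $y(a_i')=y(a_j')=c$.

In cases (i) and (ii), the edges $r_ls_{l+1}$ give $y(s_l)\ge p_l$ for all $l\ge1$. Hence $y(b_j')\ge p_k>-1$, a contradiction.

In case (iii), one of $s,s'$ is not matched to $r$. It is unmatched or matched to $r'$, so its price is at most $\alpha$. Its edge to $a_i'$ or $a_j'$ has type $(-,+)$ and forces a price of at least $1$, a contradiction.

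In case (iv), let $t$ be the common price in the rotation. The edges $r''s$ and $r'f_1$ give $0\le t\le y(f_1)\le0$. If the rotation is low, then $a_i's$ gives $t\ge1$. If it is high, then $rb_j'$ gives $y(b_j')\ge0$. Both are contradictions, and the claim follows.

By Claims~\ref{cl:clause} and~\ref{cl:conflict}, the literals with crossed switches can all be made true, and this satisfies the formula.

\medskip\noindent\textbf{Satisfying assignment implies popular matching.}
Select one true occurrence in each clause and cross its switch. Make the other switches straight, with $y(b_i')=t_i$ and $y(b_i)=t_i+c-1$. Here $t_i=1$ if $i$ precedes the selected occurrence of its clause, and $t_i=0$ otherwise. Match $a_0b_0$ at price $-1$. Match $g_1f_1$, $g_2f_2$, $g_3f_3$ at prices $0$, $c-1$, $c-1$. In each anchor, match $e_ld_l$ at price $(l-1)(\omega-1)\le\omega$.

Then (W3) holds inside the sink, the anchors, and the switches, and the edges $e_0d_1$ will have type $(-,-)$. The edges from $a_0$ require $y(b_i)\ge c$ for first $i$. A straight $S_i$ requires $y(b_{i+1})\ge t_i+c-1$ if $i$ is not last, and $y(f_1)\ge t_i=0$ if $i$ is last. All of this holds. For a crossed $S_i$, the edge $a_i'b_{i+1}$ has type $(-,-)$, and $a_if_1$ requires only $y(f_1)\ge-c$.

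It remains to treat the conflict gadget for $i<j$. At least one of $S_i,S_j$ is straight.

In cases (i) and (ii), match all edges $r_ls_l$. If $S_i$ is crossed, give them the prices $p_l$. This is feasible since $y(b_j')=t_j\ge0\ge p_k$. If $S_i$ is straight, use the prices $p_l-\varepsilon$, where $\varepsilon=p_k+1\le1$. These exceed $-1$ in case (i) and equal $c-2$ in case (ii), so (W2) holds. The edges $r_ls_{l+1}$ with $l>0$ satisfy (W3), since the last one requires only $y(b_j')\ge-1$. The edge $a_is_1$ has type $(-,-)$ unless $\tau_0=1$. If $\tau_0=1$, then $p_1=c>2$, and the edge requires $c-\varepsilon\ge t_i$, which holds.

In case (iii), match $r$ to $s'$ if $S_j$ is crossed and to $s$ otherwise. Match $r'$ to the other post. The prices of $(s,s')$ are $(\alpha,-1)$ in the first situation and $(-1,-\alpha)$ in the second. An edge to the gadget from a crossed switch has type $(-,-)$. An edge from a straight switch requires a price of at most $1-c+1\le-1$.

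In case (iv), use price $0$ and leave $r''$ unmatched. Make the rotation high if $S_i$ is crossed and low otherwise. The edges $r''s$ and $r'f_1$ are tight. If the rotation is high, then $a_i's$ has type $(-,-)$, and $rb_j'$ requires $t_j\ge0$. If it is low, then $rb_j'$ has type $(-,-)$, and $a_i's$ requires $0\ge t_i-c+1$. Both requirements hold.

We have constructed a witness, so the matching is popular.
\end{proof}

\subsection{Unit weights with some light voters}

The second reduction covers instances in which neither side is heavier. For $\beta=0$, it shows that the marriage model becomes hard once some vertices on one side lose their vote.

\begin{theorem}\label{thm:hard2}
$\PM(\{1\},\{\beta,1\})$ is $\NP$-complete for every rational $0\le\beta<\frac12$.
\end{theorem}

\begin{proof}
\textbf{Construction.}
Each variable $\xi$ has a switch with agents $a_\xi,a_{\neg\xi}$ and posts $b_\xi,b_\xi'$ of weight $\beta$. Both posts prefer $a_\xi$. For $\ell\in\{\xi,\neg\xi\}$, agent $a_\ell$ ranks $b_\xi$ first, then the posts $s_i$ for the occurrences $i$ of $\ell$, and then $b_\xi'$. An occurrence $i$ of a literal $\ell$ has a rotation with the lists
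\begin{align*}
r_i&:s_i\succ s_{i+1}\,[i\text{ not last}]\succ f\,[i\text{ last}]\succ s_i',& r_i'&:s_i'\succ s_i,\\
s_i&:a_0\,[i\text{ first}]\succ r_i'\succ a_\ell\succ r_i\succ r_{i-1}\,[i\text{ not first}],& s_i'&:r_i\succ r_i'.
\end{align*}
The source consists of an agent $a_0$ and a private post $b_0$ of weight $1$. Agent $a_0$ prefers all $s_i$ with $i$ first to $b_0$. The sink is a switch with agents $g,g'$ and posts $f,f'$ of weight $\beta$. Every other agent appends $f$ to its list, unless $f$ is already there, and then appends $f'$. Both $f$ and $f'$ rank these agents below $g$ and $g'$.

\medskip\noindent\textbf{Popular matching implies satisfying assignment.}
Let $M$ be popular with witness $y$. If $f'$ is matched, then its partner envies $f$, so $y(f')\le y(f)-1+\beta\le\beta$. This bound also holds if $f'$ is unmatched. An unmatched agent would force $y(f')\ge1-\beta>\beta$, so all agents are matched.

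Order the blocks as source, variable switches, rotations, sink. Each block has equally many agents and posts, and edges between blocks join an agent to a later post. By backward induction, $M$ uses no edge between blocks.

Call $\ell\in\{\xi,\neg\xi\}$ true if $a_\ell b_\xi\in M$. Let $t_i\le 1$ be the price in rotation $i$. If occurrence $i$ is a false literal $\ell$, then $a_\ell$ envies $s_i$ and has price at least $-\beta$. Then rotation $i$ is high, since otherwise $t_i\ge2-\beta>1$.

Suppose that all occurrences in a clause are false. For the first one, $a_0s_i$ gives $t_i\ge1$. The edges $r_is_{i+1}$ give $t_{i+1}\ge t_i$. For the last one, $r_if$ gives $y(f)\ge2-\beta>1$, which is impossible.

\medskip\noindent\textbf{Satisfying assignment implies popular matching.}
Match the agent of each true literal to $b_\xi$. Use the prices $(1-\beta,0)$ in straight switches and $(1,-\beta)$ in crossed ones. Make the sink straight, and match $a_0b_0$ at price $-1$. The rotation of a true occurrence is low, with $t_i=1$. The rotation of a false occurrence is high, with $t_i=1$ if all earlier occurrences in its clause are false, and $t_i=0$ otherwise.

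An edge $a_\ell s_i$ requires $t_i\ge y(a_\ell)$. This holds since $t_i=1$ if $\ell$ is true, and $y(a_\ell)\le0$ if $\ell$ is false. First occurrences have $t_i=1$, as the edges from $a_0$ require. A high rotation $i$ has $t_{i+1}\ge t_i$ if $i$ is not last. If $i$ is last, then $t_i=0$ because the clause is satisfied, so $r_if$ is tight. All other edges between blocks have type $(-,-)$. By Observation~\ref{obs:cycles}, we have a witness.
\end{proof}

\section{Algorithm for tame weights}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. All posts have weight $1$, and $W$ is the finite tame set of weights that occur in $A$. By Lemma~\ref{lem:examples}, $W\subseteq[3,\infty)$. We write $P=P(W)$.

The algorithm of~\cite{HC} uses the fact that, for $c>3$, a popular matching stays popular when the votes of the posts are ignored. As noted there, this fails for $c=3$ and for individual weights. We work with upper bounds on prices instead.

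\subsection{Structural properties of witnesses}

Let $D$ be the smallest set that contains $0$ and contains $d+w\pm1$ whenever $d\in D$, $w\in W$, and $d\le w$.

\begin{lemma}\label{lem:D}
Every $d\in D$ has the following properties.
\begin{enumerate}
\item[(i)] $p+d\in P$ for all $p\in P\cap[-1,1]$.
\item[(ii)] If $w\in W$ and $d\le w$, then $d=w-1$ or $d\le w-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds for $d=0$. If $d$ has both properties and $d\le w$, then $p+d\le w$ in (i), so $d+w\pm1$ has property (i). By induction, it suffices to deduce (ii) from (i).

If $d\in(w-1,w]$, then $d-1\in P$ leads to $d-w\in P\cap(-1,0]$, contradicting tameness. If $d\in(w-3,w-1)$, put $\gamma=w-1-d\in(0,2)$. Every $p\in P\cap(0,1]$ leads through $p+d$ to $p-\gamma$, provided that $p-\gamma\ge-1$. The first nonpositive term of $1,1-\gamma,1-2\gamma,\dots$ exceeds $-1$, so it lies in $P\cap(-1,0]$. This again contradicts tameness.
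\end{proof}

Define the closed set
\[
R=[-1,\infty)\setminus\Bigl((-1,1)\cup\bigcup_{w\in W}\bigl((w-2,w)\cup(w,w+2)\bigr)\Bigr).
\]
A \emph{rounded witness} of $M$ is a function $x\colon V\to R$ that satisfies (W2) and (W3), has $x(a)=x(b)$ for $ab\in M$, and has $x(v)=-1$ for unmatched $v$. Because of the last condition, a rounded witness does not certify popularity.

\begin{lemma}\label{lem:round}
Every popular matching has a rounded witness.
\end{lemma}

\begin{proof}
Call a map $f$ \emph{safe} if its values are at least $-1$ and the following holds for all $p,p'$ in its domain, $w\in W$, and $\sigma,\tau\in\{\pm1\}$. If $p\le w$, then $f(p)\le w$, and if moreover $p'\ge p+\sigma w+\tau$, then $f(p')\ge f(p)+\sigma w+\tau$. Applying a safe map to all prices preserves (W2), (W3), and the equalities on $M$.

For $p\ge-1$, let $\psi(p)$ be the largest element of $P$ that is at most $p$. This map is safe, because $\psi(p)+\sigma w+\tau$ is at most $p'$ and either lies in $P$ or is at most $-1$. By tameness, $\psi(0)=-1$.

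Say that $d\in D$ \emph{lifts} $p\in P$ if $d\le p$, or if $d-2\in D$ and $d-1<p$. Let $\varphi(p)$ be the maximum of $p$ and all $d+1$ such that $d$ lifts $p$. Then $\varphi(-1)=-1$, and $\varphi(p)\in P$ by Lemma~\ref{lem:D}(i).

We check that $\varphi$ is safe. This is clear if $\varphi(p)=p$. So let $\varphi(p)=d+1$, where $d$ lifts $p\le w$. Applying Lemma~\ref{lem:D}(ii) to $d$ or to $d-2$ gives $d\le w-1$, so $\varphi(p)\le w$. If $\sigma=1$, then $d+w+\tau$ lifts $p'$, as required. If $\sigma=-1$, then $\varphi(p)-w+\tau\le-1$ unless $d=w-1$ and $\tau=1$. In that case $p>w-2$, so $p'>-1$, and hence $p'>0$ by tameness. Then $0$ lifts $p'$, and $\varphi(p')\ge1=\varphi(p)-w+1$.

Take a witness, apply $\psi$, and then apply $\varphi$ until nothing changes. This terminates since $P$ is finite and $\varphi(p)\ge p$. It remains to see that the fixed points of $\varphi$ lie in $R$. If $p\in P\cap(-1,1)$, then $p>0$, and $0$ lifts $p$. If $p\in P\cap(w-2,w)$, then $p-w+1\in P$ is positive, so $w-1$ lifts $p$. If $p\in P\cap(w,w+2)$, then $w+1$ lifts $p$. In each case $\varphi(p)>p$.
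\end{proof}

A \emph{solution} is a pair $(M,x)$ of a popular matching and a rounded witness of it.

\subsection{The algorithm}

The algorithm repeats three stages.
\begin{enumerate}
\item \textbf{Propagating price bounds.} For each edge, we bound the rounded price at which a solution can use it.
\item \textbf{Choosing a candidate.} Every post picks an agent with the highest bound. If a solution exists, this yields a matching $M^*$ that is very close to every solution.
\item \textbf{Accounting for unmatched agents.} We restore the price $0$ of unmatched agents. This either produces a witness of $M^*$ or reveals an edge that no solution uses.
\end{enumerate}

\subsubsection{Propagating price bounds}

We maintain \emph{bounds} $u(ab)\in[-1,w(a)]\cup\{-\infty\}$ on the edges, starting from $u(ab)=w(a)$. An edge is \emph{live} if its bound is finite, and to \emph{kill} it is to set its bound to $-\infty$. The bounds are \emph{valid} if $x(b)\le u(ab)$ for every solution $(M,x)$ and every $ab\in M$. For an edge $ab$, put
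\[
Q_b(a)=\max\bigl(\{-2\}\cup\{u(a'b)+\vote_b(a',a): a'b\in E,\ a'\ne a\}\bigr).
\]
If the bounds are valid and $ab\notin M$, then $x(b)-\vote_b(a,M(b))\le Q_b(a)$; the term $-2$ covers an unmatched $b$. By (W3), the update
\begin{equation}\label{eq:update}
u(ab):=\Bigl\lfloor\min\bigl(\{u(ab)\}\cup\{Q_{b'}(a)-\vote_a(b',b): ab'\in E,\ b'\ne b\}\bigr)\Bigr\rfloor_R
\end{equation}
therefore preserves validity. Here $\lfloor t\rfloor_R$ is the largest element of $R$ that is at most $t$, or $-\infty$ if there is none. The bounds are \emph{stable} if no update changes them.

In Lemmas~\ref{lem:h}--\ref{lem:rules} we assume that the bounds are valid and stable and that a solution exists. We let $(M,x)$ be an arbitrary solution and $y$ an arbitrary witness of $M$. For a live edge $ab\notin M$, define
\[
h(ab)=u(ab)+\vote_b(a,M(b))-x(b).
\]
The following lemma is the key to the algorithm. It says that stable bounds exceed the prices of any solution only slightly.

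\begin{lemma}\label{lem:h}
Let $ab\notin M$ be live. Then $h(ab)\le1$, and $u(ab)\le1$ if $a$ does not envy $b$ in $M$. If $h(ab)=1$, then $ab$ is tight for $x$, and
\[
u(ab)=w(a)\ \text{ if $a$ envies $b$},\qquad x(a)=u(ab)+w(a)-1\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
Put $H(ab)=u(ab)-\vote_a(b,M(a))-x(a)$. By (W3), $h(ab)\le H(ab)$, with equality exactly if $ab$ is tight. All assertions follow from $H(ab)\le1$ and $-1\le x(a)\le w(a)$. We prove $H(ab)\le1$ by downward induction on $u(ab)$.

If $a$ envies $b$, then $H(ab)=u(ab)-w(a)-x(a)\le1$. Otherwise $a$ prefers $b'=M(a)$ to $b$, and stability gives $Q_{b'}(a)\ge u(ab)+w(a)\ge2$. So $Q_{b'}(a)$ is attained by a live edge $a'b'\notin M$ with $u(a'b')\ge u(ab)+w(a)-1>u(ab)$. By induction,
\[
H(ab)=u(ab)+w(a)-x(b')\le Q_{b'}(a)-x(b')=h(a'b')\le1.\qedhere
\]
\end{proof}

\subsubsection{Choosing a candidate}

For a post $b$, let $z(b)$ be the largest bound on a live edge at $b$, and let $M^*(b)$ be the agent that $b$ likes best among those attaining it. If $b$ has no live edge, put $z(b)=-1$ and $M^*(b)=\bot$. Validity gives $x(b)\le z(b)$. For an edge $ab$, let
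\[
q_b(a)=\begin{cases}z(b)+1&\text{if }M^*(b)\succ_b a,\\ z(b)-1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[(i)] If $M(b)\ne M^*(b)$, then $M^*(b)$ is an agent $a^*$, and $h(a^*b)=1$.
\item[(ii)] For every edge $ab$ with $a\notin\{M(b),M^*(b)\}$, we have $x(b)-\vote_b(a,M(b))\le q_b(a)$.
\item[(iii)] If $t\le Q_b(a)$, and $t\le0$ or $t\ge w(a)-1$, then $t\le q_b(a)$.
\item[(iv)] $M^*$ is a matching. Put $z(a)=z(M^*(a))$ for agents matched in $M^*$, and $z(a)=-1$ for the others. Then $z$ satisfies (W3) with respect to $M^*$ on all edges whose agent is matched in $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A post without live edges is unmatched in $M$, so $a^*=M^*(b)$ is an agent. By Lemma~\ref{lem:h}, we need only show $h(a^*b)\ge1$. This is clear if $a^*\succ_bM(b)$. Otherwise the choice of $a^*$ gives $x(b)\le u(M(b)b)<z(b)$. If $a^*$ envies $b$, then $w(a^*)-2\le x(b)<z(b)\le w(a^*)$. If not, then $-1\le x(b)<z(b)\le1$ by Lemma~\ref{lem:h}. Both numbers lie in $R$, so in either case $z(b)=x(b)+2$, and $h(a^*b)=1$.

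(ii) This is clear if $M(b)=M^*(b)$. Otherwise, by (i), either $z(b)=x(b)+2$, or $z(b)=x(b)$ and $M^*(b)\succ_bM(b)$. Each alternative implies the inequality.

(iii) We may assume $Q_b(a)>q_b(a)$. Since $Q_b(a)\le z(b)+1$, we then have $q_b(a)=z(b)-1$. So $Q_b(a)=u(a'b)+1$ for an agent $a'$ that $b$ prefers to $a$, and hence to $M^*(b)$. It follows that
\[
z(b)-2<u(a'b)<z(b),
\]
where $u(a'b)$ and $z(b)$ lie in $R$. The definition of $R$ thus excludes $z(b)\le1$ and $z(b)\in W$. By (i) and Lemma~\ref{lem:h}, we conclude that $M(b)=M^*(b)$. In particular, $a'b\notin M$.

If $a'$ envied $b$ in $M$, then (W3) would give $u(a'b)\le w(a')\le x(b)\le z(b)$. Then $u(a'b)$ and $z(b)$ would be distinct elements of $R\cap(w(a')-2,w(a')+2)$, which is impossible. So $u(a'b)\le1$ by Lemma~\ref{lem:h}. As $z(b)>1$, this forces $u(a'b)=1$ and $z(b)\in R\cap(1,3)$. Hence $3\notin W$, and $t\le Q_b(a)=2<w(a)-1$. Therefore $t\le0<q_b(a)$.

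(iv) Let $a=M^*(b)$, and let $b'\ne b$ be a neighbor of $a$. By stability, (iii) applies to the edge $ab'$ and $t=z(b)+\vote_a(b',b)$. This gives
\begin{equation}\label{eq:z}
z(b)+\vote_a(b',b)\le q_{b'}(a).
\end{equation}
If also $a=M^*(b')$, then adding \eqref{eq:z} to the same inequality with $b$ and $b'$ exchanged gives $0\le-2$. So $M^*$ is a matching, and \eqref{eq:z} is (W3).
\end{proof}

\begin{lemma}\label{lem:components}
Let $K$ be a component of the symmetric difference $M\triangle M^*$. If $K$ is a path, then $y>x$ on $K$. If $K$ is a cycle, then $y-x$ is constant on $K$.
\end{lemma}

\begin{proof}
Direct the edges of $M^*$ in $K$ from $A$ to $B$, and those of $M$ from $B$ to $A$. The former are tight for $x$ by Lemmas~\ref{lem:top}(i) and~\ref{lem:h}. Hence $y-x$ does not decrease along any arc, which settles cycles. By Lemma~\ref{lem:top}(i), every post in $K$ has an incoming arc. So a path starts at an agent unmatched in $M$, where $y-x=1$.
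\end{proof}

\subsubsection{Accounting for unmatched agents}

An agent $a$ is \emph{settled} if it has no live edge, or if it has exactly one live edge $ab$ and $b$ has no other. Let $\lambda\colon V\to[-1,\infty]$ be the least function such that
\begin{itemize}
\item $\lambda(a)=0$ for agents unmatched in $M^*$, and $\lambda(a)=\lambda(b)$ for $ab\in M^*$;
\item $\lambda(b)\ge\lambda(a)+\vote^{M^*}(ab)$ for all edges $ab\notin M^*$ with $a$ settled.
\end{itemize}
Finding $\lambda$ is a longest-path computation. An agent $a$ is \emph{pending} if it is not settled and $\lambda(a)>z(a)$.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[(i)] If $a$ is settled, then $M(a)=M^*(a)$ and $\lambda(a)\le y(a)$.
\item[(ii)] If $M(b)=M^*(b)$, then $\lambda(b)\le y(b)$. For every post $b$, if $\lambda(b)>z(b)$, then $y(b)>x(b)$.
\item[(iii)] If no agent is pending, then $M^*$ is popular. A witness is given by $y^*(v)=\max\{z(v),\lambda(v)\}$ for $v$ matched in $M^*$, and $y^*(v)=0$ otherwise.
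\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matching $M$ consists of live edges, and by (W3) it leaves no two adjacent vertices unmatched. So $M(a)=M^*(a)$. On the settled agents and their partners, $\lambda$ is the least solution of constraints that involve only these vertices. The witness $y$ satisfies the same constraints.

(ii) We may assume $\lambda(b)>-1$. Then $\lambda(b)=\lambda(a)+\vote^{M^*}(ab)$ for some edge $ab\notin M^*$ with $a$ settled. By (i) and (W3),
\[
y(b)-\vote_b(a,M(b))\ge\lambda(b)-\vote_b(a,M^*(b)).
\]
This proves the first assertion. Subtracting the inequality of Lemma~\ref{lem:top}(ii) gives $y(b)-x(b)\ge\lambda(b)-z(b)$, which proves the second.

(iii) Condition (W1) is clear. Posts unmatched in $M^*$ are unmatched in $M$, so they have $\lambda(b)\le y(b)=0$ by (ii). Hence $y^*\ge z$ and $y^*\ge\lambda$ everywhere.

Consider an agent $a$. If $\lambda(a)\le z(a)$, then $a$ is matched in $M^*$ and $y^*(a)=z(a)\le w(a)$. Its edges satisfy (W3) by Lemma~\ref{lem:top}(iv). Otherwise $a$ is settled and $y^*(a)=\lambda(a)\le y(a)\le w(a)$. Its edges satisfy (W3) by the definition of $\lambda$.
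\end{proof}

Call a post $b$ \emph{capped} if $M^*(b)\ne\bot$ and $z(b)=w(M^*(b))$. A \emph{target} of an agent $a$ is a post $b\succ_aM^*(a)$ such that $ab$ is live, $q_b(a)\le w(a)-1$, and $b$ is capped or $q_b(a)=0$. Every target is matched in $M^*$. To a pending agent $a$ we apply the first of the following rules that fits.
\begin{enumerate}
\item[(R1)] If $z(a)=w(a)$, kill the edge of $M^*$ at $a$.
\item[(R2)] If $a$ has a target, kill the edge of $M^*$ at its most preferred target.
\item[(R3)] Kill all edges outside $M^*$ at $a$ and, if $a$ is matched in $M^*$, at $M^*(a)$.
\end{enumerate}
Each rule kills at least one live edge; for (R3), this is because $a$ is not settled.

\begin{lemma}\label{lem:rules}
No edge of $M$ is killed by the rules. Hence they preserve validity.
\end{lemma}

\begin{proof}
Suppose that (R1) applies, and let $b=M^*(a)$. If $ab\in M$, then Lemma~\ref{lem:lambda}(ii) gives $y(b)\ge\lambda(b)>w(a)$, which is impossible. From now on, let $z(a)<w(a)$. We claim that
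\begin{equation}\label{eq:star}
y(a)>x(a),\quad\text{and $M(a)$ is either $M^*(a)$ or a target of $a$.}
\end{equation}
If $M(a)=M^*(a)=\bot$, then $y(a)=0>x(a)$. If $M(a)=M^*(a)\ne\bot$, then Lemma~\ref{lem:lambda}(ii) applies.

Otherwise $a$ lies in a component $K$ of $M\triangle M^*$. Either $M^*(a)=\bot$ and $K$ is a path, or $K$ contains the post $M^*(a)$, where $y>x$. By Lemma~\ref{lem:components}, $y>x$ on all of $K$. Since $x$ takes values in $R$, every agent $a'$ in $K$ has $x(a')\le w(a')-2$.

Next, $a$ prefers $M(a)$ to $M^*(a)$. This is clear if $M^*(a)=\bot$. Otherwise it follows from $z(a)<w(a)$ and Lemmas~\ref{lem:top}(i) and~\ref{lem:h}. Put $b=M(a)$ and $a'=M^*(b)$. The edge $ab$ is live, and $h(a'b)=1$ means that
\[
q_b(a)=x(b)+1\le w(a)-1.
\]
If $a'$ envies $b$ in $M$, then $b$ is capped by Lemma~\ref{lem:h}. If not, the same lemma gives $z(b)+w(a')-1=x(a')\le w(a')-2$. Then $x(b)=z(b)=-1$, so $q_b(a)=0$. In both cases $b$ is a target, which proves \eqref{eq:star}.

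Rule (R3) is justified by \eqref{eq:star} at once. For (R2), let $b$ be the most preferred target, let $a'=M^*(b)$, and suppose that $a'b\in M$. Then $M(a)\ne b$, so $a$ envies $b$ in $M$ by \eqref{eq:star}. Therefore
\[
w(a)-1\le x(a)+w(a)\le x(b)-\vote_b(a,a')\le z(b)-\vote_b(a,a')=q_b(a)\le w(a)-1,
\]
and equality holds throughout. In particular $q_b(a)\ne0$, so $b$ is capped and $x(b)=z(b)=w(a')$. Moreover, $ab$ is tight for $x$, so $y(b)-x(b)\ge y(a)-x(a)>0$. Thus $y(b)>w(a')$, a contradiction.
\end{proof}

\subsubsection{Correctness and running time}

The complete algorithm is as follows.
\begin{enumerate}
\item Set $u(ab):=w(a)$ for all edges.
\item Apply \eqref{eq:update} until the bounds are stable. Compute $z$, $M^*$, and $\lambda$. Answer \texttt{no} if $M^*$ is not a matching, or if $\lambda(a)>w(a)$ for a settled agent $a$.
\item If some agent is pending, apply the appropriate rule to it and return to Step 2.
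\item Output $M^*$ if $y^*$ is a witness of it. Otherwise answer \texttt{no}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\textbf{Correctness.}
Any matching that is output is popular. Conversely, suppose that a popular matching exists. By Lemma~\ref{lem:round}, a solution exists. The bounds stay valid by Lemma~\ref{lem:rules}, so Lemmas~\ref{lem:top} and~\ref{lem:lambda} show that the algorithm never answers \texttt{no}. A rule is applied at most $m$ times. At the end, every popular matching still consists of live edges, and $M^*$ covers all posts that have a live edge. So $M^*$ is a popular matching of maximum cardinality.

\medskip\noindent\textbf{Running time for weights in the input.}
All numbers stored are multiples of $1/N$, where $N$ is a common denominator of the weights, and they have polynomial encoding length. We need only bound the number of updates. Perform \eqref{eq:update} in rounds, on all edges simultaneously. Call a round \emph{major} if it is the first one in an execution of Step~2, or if some bound $u(ab)$ drops from a value above $w(a)-2$. By the rounding in \eqref{eq:update}, each edge drops from such a value at most once. Hence there are $O(m)$ major rounds.

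Suppose that $u(ab)$ drops from the value $t$ in a round that is not major. Then $t\in R$ and $t\le w(a)-2$. As $Q\ge-2$, the drop is caused by a post $b'\succ_ab$ for which $Q_{b'}(a)$ fell below $t+w(a)$ in the preceding round. In that round, some bound thus dropped from a value $t'\ge t+w(a)-1$. This gives $t'+1\ge\max\{2,\,2(t+1)\}$. So there are only $O(\log\max W)$ consecutive rounds that are not major, and the running time is polynomial.

\medskip\noindent\textbf{Running time for fixed $W$.}
Now all bounds come from a fixed finite set, so each $u(ab)$ and each $Q_b(a)$ changes $O(1)$ times. Correctness does not depend on the order of the updates, and we perform them as follows.

For each post $b$ and value $t$, keep pointers to the best and the worst agent with $u(ab)\ge t$. Each pointer sweeps the list of $b$ once. The pointers give $z(b)$, $M^*(b)$, and any $Q_b(a)$ in constant time, and $Q_b(a)$ changes only when a pointer reaches $a$. For each agent $a$ and value $t$, keep the best and the worst post $b'$ with $Q_{b'}(a)\le t$. Update \eqref{eq:update} imposes the bound $t-w(a)$ on all posts below the former and $t+w(a)$ on all posts above the latter. These two ranges only grow, so all updates together take $O(n+m)$ time.

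When the bounds are stable for the first time, we additionally kill every edge with $u(ab)<q_b(a)-1$ and then restore stability. This preserves validity: an edge of $M^*$ is not affected, and an edge $ab\in M\setminus M^*$ has $u(ab)\ge x(b)=q_b(a)-1$ by Lemma~\ref{lem:top}(i). Suppose that a solution exists and that $ab$ and $ab'$ survive, where $b\succ_ab'$. Before the killing, stability and Lemma~\ref{lem:top}(iii) give
\[
u(ab')+w(a)\le q_b(a)\le u(ab)+1.
\]
The bounds at $a$ lie in $[-1,w(a)]$, and $3(w(a)-1)>w(a)+1$. So every agent retains at most three live edges; if not, we answer \texttt{no}. Targets can now be found in constant time. Rule (R3) scans the list of each vertex at most once.

If a solution exists, a settled agent stays settled and keeps its partner; if not, we answer \texttt{no}. Hence $\lambda(a)$ only grows once $a$ is settled, and it does so $O(1)$ times. Each time, $a$ reports the value $\lambda(a)+\vote_a(b,M^*(a))$ to all neighbors $b\ne M^*(a)$. A post stores, for each value, the best agent that has reported it. It can then recompute $\lambda(b)$ in constant time after a report or a change of $M^*(b)$, and there are $O(\deg b)$ such events. Counters of live edges and of posts choosing each agent maintain the list of pending agents and detect whether $M^*$ is a matching. Step~4 takes linear time, so the total is $O(n+m)$.
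\end{proof}

\section{The dichotomy}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), agents of weight $0$ can be deleted without affecting the answer, and Mestre's algorithm for weighted house allocation~\cite{Mes} applies. In case (b), a stable matching exists~\cite{GS} and is popular~\cite{Gar}. Case (c) is Theorem~\ref{thm:alg}.

Suppose that none of these cases applies. Then both sets have a positive element. After swapping and scaling, we may assume $\max W_B=1$ and $c:=\max W_A\ge1$.

Let $c=1$. As (b) fails, one side has a weight $\beta<1$, and by symmetry $\beta\in W_B$. If $\beta<\frac12$, then Theorem~\ref{thm:hard2} applies. Otherwise, scaling by $1/\beta$ gives a post weight $1$ and an agent weight in $(1,2]$. So Theorem~\ref{thm:hard1}(i) applies by Lemma~\ref{lem:examples}(i). The same two results cover $1<c<3$.

Let $c\ge3$. If $W_B\ne\{1\}$, then Theorem~\ref{thm:hard1}(ii) applies. If $W_A$ has an element that is at most $1$, then part (iii) or (iv) applies. In the remaining case, $W_B=\{1\}$ and $W_A\subseteq(1,\infty)$. As (c) fails, $W_A$ is not tame, and part (i) applies.
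\end{proof}

Corollary~\ref{cor} follows from Theorems~\ref{thm:main} and~\ref{thm:alg} and Lemma~\ref{lem:examples}, after swapping the sides when $c<1$.

\section{Future directions}\label{sec:open}

Theorem~\ref{thm:main} settles the existence problem for strict preferences in bipartite graphs. Two questions about tame sets remain. First, our running time is linear only for a fixed set of weights. Can a nearly linear bound be achieved when the weights are part of the input? Second, tameness of a finite set can be tested by listing $P(W)$, but this may take time exponential in the length of the weights. Our algorithm never performs this test. Still, it would be interesting to know whether tame sets can be recognized in polynomial time.

\appendix
\section{Example execution of the algorithm}

Let the agents have weight $3$ and the posts weight $1$, with the lists
\[
\begin{array}{llll}
a_1:b_1\succ b_2\succ b_3,& a_2:b_1\succ b_2,& a_3:b_4\succ b_2,& a_4:b_4,\\
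b_1:a_1\succ a_2,& b_2:a_3\succ a_1\succ a_2,& b_3:a_1,& b_4:a_3\succ a_4.
\end{array}
\]
The first stable bounds are $3$ on $a_2b_1$ and $a_4b_4$, $1$ on $a_1b_1$ and $a_3b_4$, and $-1$ on the three edges at $b_2$. The edge $a_1b_3$ is killed.
\begin{enumerate}
\item Here $M^*=\{a_2b_1,a_3b_2,a_4b_4\}$, and $a_1$ is pending with targets $b_1$ and $b_2$. Rule (R2) kills $a_2b_1$, and propagation kills $a_1b_2$.
\item Now $M^*=\{a_1b_1,a_3b_2,a_4b_4\}$, and $a_2$ is pending with target $b_2$. Rule (R2) kills $a_3b_2$.
\item Now $M^*=\{a_1b_1,a_2b_2,a_4b_4\}$, and $a_3$ is pending with target $b_4$. Rule (R2) kills $a_4b_4$.
\end{enumerate}
All agents are now settled. The algorithm outputs $\{a_1b_1,a_2b_2,a_3b_4\}$, with prices $2$, $0$, and $2$ on these edges.

\end{document}
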